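# Hypersurfaces of Constant Special Lagrangian Curvature via the Schouten Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith proved that a flat conformal structure of hyperbolic type on a compact $n$-manifold determines, for all $\eta\in[(n-1)\pi/2,n\pi/2[$ and $r>\tan(\eta/n)$, a unique convex hypersurface of constant $\eta$-special Lagrangian curvature $r$ in its Kulkarni–Pinkall end, with one family of exceptions at $\eta=(n-1)\pi/2$. We give a short proof. In terms of the conformal metric at infinity, the problem becomes one concave elliptic equation for the Schouten tensor, which we solve by the continuity method. Convexity follows afterwards from the maximum principle.

## 1 - Introduction.

Let $M$ be a closed, connected manifold of dimension $n\geq2$, with universal cover $\tilde M$. A flat conformal structure (FCS) on $M$ is given by a homomorphism $\theta$ from $\pi_1(M)$ to the Möbius group of $S^n=\partial_\infty\mathbb H^{n+1}$ and a $\theta$-equivariant local diffeomorphism $\varphi:\tilde M\to S^n$. It is of **hyperbolic type** unless $\tilde M$ is Möbius equivalent to $S^n$ or $\mathbb R^n$. We call it **cylindrical** when $\varphi$ is a covering of the complement of two points. The basic cylindrical example is $S^{n-1}\times S^1$.

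To an FCS of hyperbolic type, Kulkarni and Pinkall [6] attach a hyperbolic end. Its finite boundary is a convex, generally non-smooth, equivariant map $i_{KP}:\tilde M\to\mathbb H^{n+1}$, with a field $N_{KP}$ of supporting normals. For $n=2$, Labourie [7] smoothed this boundary by surfaces of constant Gaussian curvature. Smith [11] extended the construction to all dimensions using special Lagrangian curvature. Our purpose is to give a simpler proof of his main theorem.

A smooth immersion $i:\tilde M\to\mathbb H^{n+1}$ with unit normal $N$ will be called **convex** when its principal curvatures $\kappa_j$ are positive. Its **special Lagrangian curvature** $R_\eta(i)$ is the number $r>0$ for which $\sum_j\arctan(r\kappa_j)=\eta$. An equivariant convex immersion **projects asymptotically** to $\varphi$ when, after reparametrising $M$, the geodesic ray tangent to $N(p)$ ends at $\varphi(p)$ for all $p$. We always use this parametrisation. Finally, $i$ is a **graph** over $i_{KP}$ when
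$$i(\alpha(p))=\operatorname{Exp}(f(p)N_{KP}(p))$$
for some equivariant homeomorphism $\alpha$ of $\tilde M$ and some continuous, invariant function $f>0$.

**Theorem 1.1 (Smith [11]).** *Let $(\varphi,\theta)$ be an FCS of hyperbolic type on $M$. Let $\eta\in[(n-1)\pi/2,n\pi/2[$ and $r>\tan(\eta/n)$. If $\eta=(n-1)\pi/2$, suppose that the FCS is not cylindrical. Then there is exactly one convex, equivariant immersion $i:\tilde M\to\mathbb H^{n+1}$ such that:*

*(i) $i$ projects asymptotically to $\varphi$; and*

*(ii) $R_\eta(i)=r$.*

*This immersion is a graph over $i_{KP}$. In the excluded case, no convex, equivariant immersion satisfies (i) and (ii).*

*Remark:* In [11] the exception is given as $S^{n-1}\times S^1$. This must be read up to coverings, as in Theorem 1.2.2 of [15], since $\mathbb{RP}^{n-1}\times S^1$, for example, is also cylindrical. The last assertion shows that the exception above is exact.

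The proof in [11] uses the Perron method. It depends on a compactness theorem for special Legendrian submanifolds [12] and on the solution of a Dirichlet problem [13], and it obtains uniqueness by first constructing a foliation. The later paper [15] treats a much more general asymptotic Plateau problem, using the same compactness theory together with the theory of non-linear Plateau problems. We use none of these results. Our analytic tools are the maximum principle and the Schauder and Evans–Krylov estimates.

We encode the immersion by a conformal metric on $M$. If $Q$ is twice the Schouten tensor of this metric, with eigenvalues $\mu_j$, then $\kappa_j=(1+\mu_j)/(1-\mu_j)$, so convexity means $|\mu_j|<1$. The proof rests on two observations.

First, (ii) is a special Lagrangian equation for an affine function of $Q$, and the hypotheses on $r$ and $\eta$ make its phase supercritical. It can therefore be written $G(Q)=0$, with $G$ concave and elliptic on the space of *all* symmetric matrices. We can thus solve it without keeping the hypersurface convex, or even immersed.

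Second, the two hypotheses become
$$G(0)>0,\qquad G(\operatorname{diag}(1,\dots,1,-1))\leq0.$$
The first gives uniqueness and invertibility of the linearised operator. Together they force the solution to be convex, outside the excluded case.

Several ingredients come from earlier work. The correspondence between hypersurfaces and conformal metrics is due to Epstein [3]. It was developed by Schlenker [10], and expressed through the Schouten tensor by Espinar, Gálvez and Mira [4]. Quinn [9] used it to study Labourie's surfaces near the ideal boundary. Our change of phase is a Lewy–Yuan rotation [17], and the convexity of supercritical level sets is due to Yuan [18]. Deformation by a background tensor and estimates like those of Section 5 are standard in the fully non-linear Yamabe problem (see [16]). The Simons-type formula (2.5) also underlies constant rank theorems, such as that of Liu, Xu and Zhou [8]. For convex immersions, the inequality of Lemma 3.2 appears in [1], [14] and [15], and the graph property in Lemma 6.6 of [11]. We prove both directly.

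The argument is arranged as follows:

(a) Sections 2 to 4 translate the problem into an equation for a conformal metric;

(b) Section 5 solves this equation;

(c) Section 6 proves convexity and identifies the exceptional case;

(d) Section 7 proves the graph property, and Section 8 concludes.

## 2 - Conformal Metrics and Convex Immersions.

We view $\mathbb H^{n+1}$ as the future unit hyperboloid of $\mathbb R^{n+1,1}$, and $S^n$ as the set of future null rays. Conformal metrics $g$ on $\tilde M$ correspond to lifts $\xi$ of $\varphi$ to the future light cone, by $g=\langle d\xi,d\xi\rangle$. The metric $e^{2u}g$ corresponds to $e^u\xi$, and $g$ descends to $M$ exactly when $\xi$ is equivariant. Metrics are smooth unless otherwise stated.

The orthogonal complement of the image of $d\xi$ is a Lorentzian plane containing $\xi$. It contains a unique unit spacelike vector $N$ with $\langle\xi,N\rangle=1$. The map $i:=\xi-N$ takes values in $\mathbb H^{n+1}$ and is called the **Epstein map** of $g$. The pair $(i,N)$ depends only on the $1$-jet of $g$. For constant $t$, the pair associated with $e^{2t}g$ is
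$$(\cosh t\;i+\sinh t\;N,\ \ \sinh t\;i+\cosh t\;N).\tag{2.1}$$

Put $\xi^*=i-N$. This vector is null and $\langle\xi,\xi^*\rangle=-2$. Its derivative is orthogonal to $\xi$ and $\xi^*$, so $d\xi^*=-d\xi\circ Q$ for some endomorphism $Q$. We identify endomorphisms with bilinear forms using $g$. When several metrics are involved, $Q_g$ denotes the bilinear form. With $\nabla$ the Levi-Civita connection of $g$, we have
$$di=\tfrac12\,d\xi\circ(\operatorname{Id}-Q),\qquad dN=\tfrac12\,d\xi\circ(\operatorname{Id}+Q),\tag{2.2}$$
$$\nabla^2\xi=\tfrac12(g\,\xi^*-Q\,\xi).\tag{2.3}$$
Formula (2.3) is checked by pairing with $d\xi$, $\xi$ and $\xi^*$. It shows that $Q=\langle\nabla^2\xi,\xi^*\rangle$ is symmetric.

**Lemma 2.1.**

*(i) For every function $u$,*
$$Q_{e^{2u}g}=Q_g-2\nabla^2u+2\,du\otimes du-|du|^2g.\tag{2.4}$$

*(ii) $\nabla Q$ is totally symmetric and, for unit vectors $X$ and $Y$,*
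$$(\nabla^2_{X,X}Q)(Y,Y)-(\nabla^2_{Y,Y}Q)(X,X)=\tfrac12\big(|QY|^2-|QX|^2\big).\tag{2.5}$$

*(iii) The map $g\mapsto i$ is a bijection from conformal metrics on $M$ with $-g<Q_g<g$ to convex, equivariant immersions projecting asymptotically to $\varphi$. The shape operator of $i$ is $(\operatorname{Id}+Q)(\operatorname{Id}-Q)^{-1}$.*

**Proof:** (i) The null vector dual to $e^u\xi$ is $e^{-u}(\xi^*+2\,d\xi(\nabla u)+|du|^2\xi)$. Pair it with the Hessian of $e^u\xi$ and use (2.3). Any connection may be used for this Hessian, since the dual vector is orthogonal to $d(e^u\xi)$.

(ii) The immersion $\xi$ has second fundamental form (2.3) and parallel normal frame $(\xi,\xi^*)$. Its Codazzi equation is the symmetry of $\nabla Q$. Its Gauss equation is
$$2R(X,Y)Z=g(Y,Z)QX-g(X,Z)QY+Q(Y,Z)X-Q(X,Z)Y,$$
so that $Q/2$ is the Schouten tensor when $n\geq3$. By the symmetry of $\nabla Q$ and the Ricci identity, the left side of (2.5) equals
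$$-Q(R(X,Y)X,Y)-Q(X,R(X,Y)Y).$$
Substituting the Gauss equation gives (2.5).

(iii) By (2.2), $i$ is a convex immersion with normal $N$ exactly when $-g<Q_g<g$, and its shape operator is as stated. Its normal rays end at $[i+N]=\varphi$. Conversely, if $i$ projects asymptotically to $\varphi$, then $i+N$ is an equivariant lift of $\varphi$ whose Epstein map is $i$. $\square$

## 3 - The Kulkarni–Pinkall Metric.

A unit spacelike vector $b$ defines the ball $\{[\zeta]:\langle\zeta,b\rangle>0\}$ of $S^n$. A **round ball** of $\tilde M$ with vector $b$ is an open set $D$ which $\varphi$ maps homeomorphically onto this ball. Its Poincaré metric is
$$g_D=\langle\xi,b\rangle^{-2}g,$$
for any conformal metric $g$ with lift $\xi$. The metric $g_D$ has $N=b$, and hence $Q=-\operatorname{Id}$.

The **Kulkarni–Pinkall metric** is $g_{KP}(p)=\inf_{D\ni p}g_D(p)$. We quote the result on which the definition of $i_{KP}$ rests.

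**Theorem 3.1 (Kulkarni–Pinkall [6]).** *For an FCS of hyperbolic type, $g_{KP}$ is positive definite and of class $C^{1,1}$, and at each point $p$ the infimum is attained by a round ball $D_p$.*

By definition, $N_{KP}(p)$ is the vector of $D_p$, and $i_{KP}(p)$ is the orthogonal projection of $\varphi(p)$ onto the hyperplane $N_{KP}(p)^\perp$. Since $g_{KP}\leq g_{D_p}$ with equality at $p$, these two metrics have the same $1$-jet there. Thus $(i_{KP},N_{KP})$ is the pair associated with $g_{KP}$ in Section 2. In particular, it is continuous and equivariant, and $D_p$ is unique.

Every compact subset of $D_p$ lies in $D_{p'}$ for all $p'$ near $p$. Indeed, a closed ball in $\varphi(D_p)$ containing $\varphi(p)$ in its interior also lies in $\varphi(D_{p'})$, by continuity of $N_{KP}$. The two inverse branches of $\varphi$ agree at $\varphi(p')$, and hence on this ball.

**Lemma 3.2.** *Let $g$ be a conformal metric on $M$ with $Q_g>-g$. Every $q\in\tilde M$ lies in a round ball with vector $N(q)$. In particular, $g\geq g_{KP}$.*

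**Proof:** Put $b=N(q)$. On $\{\langle\xi,b\rangle>0\}$, let $h=\langle\xi,b\rangle^{-1/2}$, so that $g_b:=h^4g$ is the pull-back of the Poincaré metric of the ball defined by $b$. We have $h(q)=1$ and $dh(q)=0$. Let $\gamma$ be a unit speed $g_b$-geodesic leaving $q$. Applying (2.4) to $g_b$, with $u=-2\log h$, gives along $\gamma$
$$-h^{-4}<Q_g(\dot\gamma,\dot\gamma)\leq-1-2\ddot u+\dot u^2=-1+4\ddot h/h.$$
Thus $\ddot h>0$ wherever $h\geq1$, so $h$ is increasing and $g\leq g_b$ along $\gamma$.

Since $g$ is complete, $\gamma$ extends for all positive time. The exponential map of $g_b$ at $q$ is therefore defined on all of $T_q\tilde M$. Its composition with $\varphi$ is the exponential map of a Poincaré ball, so its image is the required round ball $D$. Finally, $g(q)=g_D(q)\geq g_{KP}(q)$. $\square$

**Lemma 3.3.** *If a round ball $D$ with vector $b'$ meets $D_p$, then $\langle i_{KP}(p),b'\rangle\leq0$.*

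**Proof:** Two balls of $S^n$ have connected intersection, since $n\geq2$. The inverse branches of $\varphi$ over $\varphi(D)$ and $\varphi(D_p)$ therefore glue together. Put $b=N_{KP}(p)$ and $b_s=(b+sb')/|b+sb'|$. For small $s\geq0$, the ball defined by $b_s$ lies in $\varphi(D)\cup\varphi(D_p)$, and so lifts to a round ball containing $p$. The lift associated with $g_{KP}$ takes the value $i_{KP}(p)+b$ at $p$, so the definition of $g_{KP}$ gives
$$\langle i_{KP}(p)+b,\,b_s\rangle\leq1,$$
with equality at $s=0$. Now differentiate at $s=0$. $\square$

## 4 - Special Lagrangian Curvature.

Let $\beta=\operatorname{arccot}r\in\,]0,\pi/2[$ and $\Theta=n\pi/2-\eta+n\beta$. The hypotheses $r>\tan(\eta/n)$ and $\eta\geq(n-1)\pi/2$ become, respectively,
$$2n\beta<\Theta,\qquad\Theta\leq n\beta+\pi/2.\tag{4.1}$$
Together they imply $n\beta<\pi/2$, and hence $\Theta<\pi$.

Define a decreasing diffeomorphism $\psi:\mathbb R\to\,]0,\pi[$ by
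$$\cot\psi(\mu)=\frac{\mu+\cos2\beta}{\sin2\beta}.$$
Then $\psi(1)=\beta$, $\psi(0)=2\beta$ and $\psi(-1)=\beta+\pi/2$. The addition formula for the cotangent gives
$$\arctan\Big(r\,\frac{1+\mu}{1-\mu}\Big)=\frac\pi2+\beta-\psi(\mu)\qquad\text{for }|\mu|<1.\tag{4.2}$$

For a symmetric matrix $T$ with eigenvalues $\mu_1\geq\dots\geq\mu_n$, let $G(T)$ be the unique real number such that
$$\sum_j\psi(\mu_j-G(T))=\Theta.$$
By the implicit function theorem, $G$ is smooth. It is $O(n)$-invariant, and $G(T+t\operatorname{Id})=G(T)+t$. Put $J=\operatorname{diag}(1,\dots,1,-1)$.

**Lemma 4.1.**

*(i) In an eigenbasis of $T$, $DG(T)$ is diagonal, with positive entries $G_j$ such that $\sum_jG_j=1$ and $G_n\geq1/n$. In particular, $G$ is strictly increasing.*

*(ii) $G$ is concave.*

*(iii) $k:=G(0)>0$. Also $G(J)\leq0$, with equality exactly when $\eta=(n-1)\pi/2$.*

*(iv) There is a constant $m>0$ such that $G(T)=0$ implies $-m<\mu_n<0$.*

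*(v) If $-g<Q_g<g$, then $R_\eta(i)=r$ if and only if $G(Q)=0$.*

**Proof:** Write $\psi_j=\psi(\mu_j-G(T))$.

(i) Differentiation gives $G_j=\sin^2\psi_j/\sum_l\sin^2\psi_l$. For $j<n$ we have $\psi_j\leq\psi_n<\pi-\psi_j$, so $G_j\leq G_n$.

(ii) An $O(n)$-invariant function of symmetric matrices is concave if its restriction to diagonal matrices is concave [2]. Along a line of diagonal matrices, differentiate $\sin2\beta\cot\psi_j=\mu_j-G+\cos2\beta$ twice, multiply by $\sin^2\psi_j$ and sum. Since $\sum_j\psi_j$ is constant,
$$-\ddot G\sum_j\sin^2\psi_j=2\sin2\beta\sum_j\dot\psi_j^2\cot\psi_j.$$
For $a,b>0$ with $a+b<\pi$, we have
$$y^2\cot a+z^2\cot b\geq(y+z)^2\cot(a+b),$$
because the difference is a quadratic form with positive diagonal entries and determinant $1$. Since $\Theta<\pi$, induction gives $\sum_j\dot\psi_j^2\cot\psi_j\geq(\sum_j\dot\psi_j)^2\cot\Theta=0$. Hence $\ddot G\leq0$.

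(iii) $G(T)$ has the sign of $\Theta-\sum_j\psi(\mu_j)$, so this is (4.1).

(iv) If $G(T)=0$, then $\psi(\mu_n)<\Theta<\pi$, and we take $m=-\psi^{-1}(\Theta)$. If $\mu_n$ were non-negative, we would have $G(T)\geq G(0)>0$.

(v) This follows from (4.2) and Lemma 2.1(iii). $\square$

## 5 - Existence and Uniqueness.

We now solve $G(Q)=0$, with no convexity requirement. The following inequality gives both the second order estimate and, in Section 6, convexity.

**Lemma 5.1.** *Let $S$ be a smooth symmetric bilinear form on $M$, and let $g$ be a conformal metric such that $T:=Q-S$ satisfies $G(T)=0$. Put $L=\operatorname{Tr}(DG(T)\nabla^2\,\cdot\,)$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $T$ at $p$, with eigenvalues $\mu_1\geq\dots\geq\mu_n$. For each $l\leq n$, there is a smooth function $f$ near $p$ such that $f\leq\mu_1+\dots+\mu_l$, with equality at $p$, and*
$$Lf\geq\frac12\sum_{a\leq l}\sum_jG_j\big(|Qe_a|^2-|Qe_j|^2\big)-2l\,|\nabla^2S|\qquad\text{at }p.$$

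**Proof:** Extend the basis by parallel transport along geodesics leaving $p$, and take $f=\sum_{a\leq l}T(e_a,e_a)$. Then $f\leq\mu_1+\dots+\mu_l$ by the variational characterisation of eigenvalues, and at $p$
$$Lf=\sum_{a\leq l}\sum_jG_j\,\nabla^2_{jj}T_{aa}.$$
Differentiating $G(T)=0$ twice along the geodesic tangent to $e_a$, and using concavity, gives $\sum_jG_j\nabla^2_{aa}T_{jj}\geq0$. Subtract these sums and apply (2.5). $\square$

Choose a conformal metric $g_0$ on $M$. Multiplying $g_0$ by a constant leaves $Q_{g_0}$ unchanged, so we may suppose that
$$S_0:=Q_{g_0}+kg_0\geq0.$$
For $\tau\in[0,1]$ and $g=e^{2u}g_0$, consider the equation
$$G\big(g^{-1}(Q_g-\tau S_0)\big)=0.\tag{$E_\tau$}$$
Since $G(-k\operatorname{Id})=0$, the function $u=0$ solves $(E_1)$.

**Lemma 5.2.** *Smooth solutions $u$ of $(E_\tau)$ are bounded in $C^2$, uniformly in $\tau$.*

**Proof:** Put $T=Q_g-\tau S_0$. We write $C$ for constants independent of $u$ and $\tau$. Lemma 4.1(iv) gives
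$$Q_g\geq T>-mg.\tag{5.1}$$

At a maximum of $u$, (2.4) gives $T\geq Q_{g_0}-S_0=-ke^{-2u}g$. Hence $0\geq k-ke^{-2u}$, and so $u\leq0$ on $M$. By (5.1), Lemma 3.2 applies to $mg$. Thus $mg\geq g_{KP}$, and $u\geq-C$.

Next, let $w=e^{-u}$. By (2.4) and (5.1), with derivatives and norms taken with respect to $g_0$,
$$2\nabla_0^2w=w\,(Q_g-Q_{g_0}+|du|^2g_0)\geq-Cg_0.$$
Following for unit time the $g_0$-geodesic leaving $p$ in the direction of $\nabla_0w$ gives $|dw(p)|\leq\max w+C$. Thus $|du|\leq C$.

These bounds and (2.4) give $|\nabla_0^2u|\leq C(1+|T|)$. The connections of $g$ and $g_0$ differ by a term linear in $du$, so also $|\nabla^2S_0|\leq C(1+|T|)$.

Apply Lemma 5.1, with $l=1$, at a maximum of $\mu_1$. There $f$ has a local maximum, so $Lf\leq0$. We may suppose that $\mu_1\geq m$ at this point. Then $|\mu_j|\leq\mu_1$ for all $j$, and $|Qe_j|^2=\mu_j^2+O(1+\mu_1)$. Since $G_n\geq1/n$ and $|\mu_n|<m$,
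$$0\geq\frac12\sum_jG_j(\mu_1^2-\mu_j^2)-C(1+\mu_1)\geq\frac{\mu_1^2-m^2}{2n}-C(1+\mu_1).$$
Thus $\mu_1\leq C$. With (5.1), this bounds $T$, and hence $\nabla_0^2u$. $\square$

**Theorem 5.3.** *There is exactly one conformal metric $g$ on $M$ such that $G(Q)=0$.*

**Proof:** The set of $\tau\in[0,1]$ for which $(E_\tau)$ has a smooth solution contains $1$.

This set is open. By (2.4), the linearised operator at a solution is
$$v\mapsto-2\Big(Lv+v\sum_jG_j\mu_j\Big).$$
Concavity gives $k=G(0)\leq G(T)-\sum_jG_j\mu_j$, so that $\sum_jG_j\mu_j\leq-k<0$. The operator is therefore an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$. The implicit function theorem and elliptic regularity give openness.

The set is also closed. As an equation for $-u$, $(E_\tau)$ is concave in the Hessian, and by Lemma 5.2 it is uniformly elliptic along solutions. For such equations, the Evans–Krylov theorem ([5], Theorem 17.14) turns a $C^2$ bound into a $C^{2,\alpha}$ bound. The Schauder estimates then bound all derivatives. Hence $(E_0)$ has a smooth solution.

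Suppose that $g$ and $g'=e^{2u}g$ both solve $(E_0)$. At a maximum of $u$, (2.4) gives $Q_{g'}\geq Q_g$. If $s:=e^{-2u}<1$ at this point, then monotonicity and concavity give
$$0=G(g'^{-1}Q_{g'})\geq G(s\,g^{-1}Q_g)\geq(1-s)k>0,$$
which is absurd. Thus $g'\leq g$, and by symmetry $g'=g$. $\square$

## 6 - Convexity.

We write $Q\sim J$ when $Q$ has the same eigenvalues as $J$.

**Lemma 6.1.** *If $G(Q)=0$, then either $-g<Q_g<g$ everywhere, or $Q\sim J$ everywhere.*

**Proof:** Let $\lambda=\max_M\mu_1$, and suppose that $\lambda\geq1$. At any point where this maximum is attained, Lemma 5.1, with $S=0$ and $l=1$, gives
$$\sum_jG_j(\lambda^2-\mu_j^2)\leq0.$$
Since $\mu_n<0$, this forces $\mu_n\leq-\lambda$: otherwise every term would be non-negative and the last would be positive. Thus $Q\leq\lambda J$ in an eigenbasis, and $G(\lambda J)\geq0$. By concavity,
$$0\geq G(J)\geq\lambda^{-1}G(\lambda J)+(1-\lambda^{-1})k\geq0.$$
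Hence $\lambda=1$ and $G(J)=0$. Since $G$ is strictly increasing, $Q\sim J$ at this point.

In all cases, therefore, $\mu_1\leq1$ on $M$, with equality only where $Q\sim J$. At a point where $\mu_n\leq-1$, we then have $Q\leq J$ in an eigenbasis. So $0=G(Q)\leq G(J)\leq0$, and again $Q\sim J$. Thus, at each point, either $-g<Q_g<g$ or $Q\sim J$.

It remains to show that the closed set $\{Q\sim J\}$ is open. Near a point of this set, $\mu_n$ is a simple eigenvalue, so
$$w:=\sum_{a<n}(\mu_a-1)\leq0$$
is smooth. Lemma 5.1, with $l=n-1$, and the bounds $|\mu_j|\leq1$ give
$$Lw\geq\frac12\sum_{a<n}(\mu_a^2-1)\geq w.$$
By the strong maximum principle, $w$ vanishes near this point. Hence $\mu_1=1$, and so $Q\sim J$, nearby. $\square$

**Lemma 6.2.** *$M$ carries a conformal metric with $Q\sim J$ everywhere if and only if the FCS is cylindrical.*

**Proof:** Suppose that $Q\sim J$. Differentiating $Q^2=\operatorname{Id}$ shows that $(\nabla_XQ)(Y,Z)=0$ whenever $Y$ and $Z$ lie in the same eigenspace. Of any three eigenvectors, two lie in the same eigenspace. Since $\nabla Q$ is totally symmetric, it vanishes.

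The $(-1)$-eigenspace over $\tilde M$ is therefore spanned by a parallel unit gradient $\nabla t$. Put $E=d\xi(\nabla t)$. By (2.2) and (2.3),
$$di=E\,dt,\qquad dE=i\,dt.$$
Thus $i=\gamma(t)$ and $E=\dot\gamma(t)$ for some unit speed geodesic $\gamma$ of $\mathbb H^{n+1}$. Let $\Pi$ be the plane spanned by $\gamma$. Then $N$ takes values in the unit sphere $S^{n-1}$ of $\Pi^\perp$, and $g=dt^2+|dN|^2$. By completeness, the local isometry $(t,N):\tilde M\to\mathbb R\times S^{n-1}$ is a covering. Hence $\varphi=[\gamma(t)+N]$ covers the complement of the two end points of $\gamma$.

Conversely, suppose that $\varphi$ covers the complement of two points. These points span a plane $\Pi$ which the holonomy preserves. Normalise $\xi$ so that its component in $\Pi$ lies in $\mathbb H^{n+1}$. This lift is equivariant, and its components in $\Pi$ and $\Pi^\perp$ are $i$ and $N$. Their derivatives have ranks at most $1$ and $n-1$ respectively, so $Q\sim J$ by (2.2). $\square$

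## 7 - The Graph Property.

**Lemma 7.1.** *If $g$ is a conformal metric on $M$ with $-g<Q_g<g$, then its Epstein map $i$ is a graph over $i_{KP}$.*

**Proof:** Let $c_p(t)=\cosh t\;i_{KP}(p)+\sinh t\;N_{KP}(p)$, and consider the $\pi_1(M)$-invariant set
$$Z=\{(p,t,q)\ :\ t>0,\ q\in D_p,\ i(q)=c_p(t)\}.$$
It suffices to show that the projections of $Z$ to $p$ and to $q$ are both homeomorphisms onto $\tilde M$. We then take $\alpha(p)=q$ and $f(p)=t$.

Choose $\epsilon>0$ such that $Q_g>-e^{-2\epsilon}g$, and apply Lemma 3.2 to $e^{-2\epsilon}g$. It gives $g\geq e^{2\epsilon}g_{KP}$. By (2.1), it also shows that each $q$ lies in a round ball with vector $\cosh\epsilon\;N(q)-\sinh\epsilon\;i(q)$.

*Step 1: $Z$ is non-empty.* Let $e^{2t}$ be the maximum of $g/g_{KP}$, attained at $p$. Then $t>0$, and $g$ and $e^{2t}g_{KP}$ have the same $1$-jet at $p$. By (2.1), $(p,t,p)\in Z$.

*Step 2: the projection to $p$ is a local homeomorphism.* Let $(p,t,q)\in Z$, and put $\sigma=\langle N(q),\dot c_p(t)\rangle\leq1$. The round ball about $q$ found above meets $D_p$. Since $i_{KP}(p)=\cosh t\;i(q)-\sinh t\;\dot c_p(t)$, Lemma 3.3 gives
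$$\sigma\tanh t\geq\tanh\epsilon.\tag{7.1}$$
In particular, $\sigma>0$, so $c_p$ is transverse to $i$ at $q$. The geodesic $c_p$ depends continuously on $p$, and the condition $q\in D_p$ is open. By the implicit function theorem, $Z$ is locally the graph of a continuous map $p\mapsto(t,q)$.

*Step 3: $Z/\pi_1(M)$ is compact.* By (7.1), $t\geq\epsilon$ on $Z$. Since $N_{KP}(p)=\cosh t\;\dot c_p(t)-\sinh t\;i(q)$, we also have
$$\sinh t\leq\sinh t+\sigma\cosh t=\langle\xi(q),N_{KP}(p)\rangle=\sqrt{(g/g_{D_p})(q)}\leq\max_M\sqrt{g/g_{KP}}.$$
Thus $t$ is bounded above.

Take a sequence $(p_l,t_l,q_l)$ in $Z$. After translating by $\pi_1(M)$ and extracting a subsequence, we may suppose that $p_l\to p$ and $t_l\to t\geq\epsilon$. Then $i(q_l)=c_{p_l}(t_l)$ converges, so $\xi(q_l)=i(q_l)+N(q_l)$ subconverges to a null vector $\zeta$. It satisfies $\langle\zeta,N_{KP}(p)\rangle\geq\sinh\epsilon$, so $[\zeta]=\varphi(q)$ for some $q\in D_p$. For large $l$, the ball $D_{p_l}$ contains a fixed neighbourhood of $q$, and $\varphi$ is injective on $D_{p_l}$. Hence $q_l\to q$, and $(p,t,q)\in Z$.

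*Step 4: the projection to $q$ is injective.* Let $(p,t,q)$ and $(p',t',q)$ lie in $Z$, with $t\leq t'$. Put $b=N_{KP}(p)$ and $b'=N_{KP}(p')$. The balls $D_p$ and $D_{p'}$ meet at $q$, so Lemma 3.3 gives
$$\langle i_{KP}(p),b'-b\rangle\leq0\leq\langle i_{KP}(p'),b'-b\rangle.\tag{7.2}$$
The first inequality yields
$$\sinh t'=\langle i(q),b'\rangle=\langle c_p(t),b'\rangle\leq\sinh t\,\langle b,b'\rangle.$$
Thus $\langle b,b'\rangle\geq1$, that is, $\langle b'-b,b'-b\rangle\leq0$. A non-zero causal vector pairs with all points of $\mathbb H^{n+1}$ with the same strict sign, so (7.2) forces $b=b'$. It follows that $D_p=D_{p'}$, that $t=t'$, and that $i_{KP}(p)=i_{KP}(p')$. Hence $\varphi(p)=\varphi(p')$, and $p=p'$.

By Steps 1 and 2, $Z$ is a non-empty topological $n$-manifold. Its projection to $q$ is open, by Step 4 and invariance of domain, and has closed image, by Step 3. It is therefore a homeomorphism onto $\tilde M$, and $Z$ is connected. By Steps 2 and 3, the projection to $p$ is a proper local homeomorphism, and hence a covering. Since $\tilde M$ is simply connected, it too is a homeomorphism. $\square$

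## 8 - Main Result.

**Proof of Theorem 1.1:** By Lemmas 2.1(iii) and 4.1(v), the convex, equivariant immersions satisfying (i) and (ii) are the Epstein maps of those conformal metrics on $M$ for which $G(Q)=0$ and $-g<Q_g<g$. By Theorem 5.3, the equation $G(Q)=0$ has exactly one solution. By Lemma 6.1, this solution satisfies the inequalities unless $Q\sim J$ everywhere.

If $Q\sim J$ everywhere, then $G(J)=0$, so $\eta=(n-1)\pi/2$ by Lemma 4.1(iii), and the FCS is cylindrical by Lemma 6.2. Conversely, in that case the metric of Lemma 6.2 solves the equation, so it is the only solution and no such immersion exists. In every other case the immersion exists and is unique, and it is a graph over $i_{KP}$ by Lemma 7.1. $\square$
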